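\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CA}{\hat{\mathcal{A}}}
\newcommand{\bz}{\bar z}
\newcommand{\bw}{\bar w}
\newcommand{\bt}{\bar t}
\newcommand{\bS}{\bar S}
\newcommand{\bpar}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\aw}[1]{{\vdots}\,#1\,{\vdots}}

\title{\bf An Invertible Drinfeld Twist\\ for Fuzzy Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit $\SU(n+1)$-invariant Drinfeld twist which quantizes $\CP^n$. It is invertible, counital and a 2-cocycle. It belongs to a Hopf algebra made of two copies of the Yangian, and the level plays the role of the spectral parameter. On smooth functions it gives the Berezin star product to all orders, which for the sphere no twist of a real Lie algebra can do. On polynomials it sums to a rational function of the parameter. For every finite $L$ there is a value at which it is invertible and the twisted algebra has the fuzzy space $\CP^n_L$ as a quotient. The pseudo-Drinfeld twist of K\"urk\c{c}\"uo\u{g}lu and S\"amann is a degenerate value of the same function. We show that the quotient cannot be avoided by any choice of Hopf algebra. We also discuss twisted statistics, twisted diffeomorphisms and an Einstein-Hilbert action on $\CP^n_L$.
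\end{abstract}

\section{Introduction}

Fuzzy spaces replace the functions on a compact manifold by a matrix algebra and keep all isometries intact \cite{Madore,BDLMO}. Drinfeld twists deal with the symmetries which a star product does break. If the product comes from a twist, these symmetries survive with a deformed Leibniz rule. This is the basis of twisted Poincar\'e invariance \cite{CKNT} and of twisted gravity \cite{Aschieri}.

K\"urk\c{c}\"uo\u{g}lu and S\"amann \cite{KS} brought the two ideas together. They reduced the star product on the fuzzy space $\CP^n_L$ to a single bidifferential operator and used it to twist diffeomorphisms. Their operator has no left inverse and is not counital, so they called it a pseudo-Drinfeld twist. The twisted coproduct of the unit is then only a projector, and the twisted flip does not square to one.

Later work found obstructions even for formal power series. No twist of the enveloping algebra of a real Lie algebra quantizes the symplectic sphere \cite{BEWW}. No twist based on $U(\mathfrak{gl}_{n+1}(\FC))$ gives a symplectic star product on $\CP^n$ \cite{DW}. The positive results known to us weaken the cocycle condition. It is dropped for the cochain twists of \cite{BM}, and it holds in a shifted form for the dynamical twists underlying \cite{AL}.

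In this paper we keep all the axioms of a twist and give up cocommutativity of the Hopf algebra instead. Let $B$ be the commutative algebra of $\mathsf{U}(1)$-invariant polynomials on $\FC^{n+1}$. For every $n\geq1$ we construct a Hopf algebra $H$, for which $B$ and $C^\infty(\CP^n)$ are module algebras, and an element $\CF(\lambda)\in(H\otimes H)[[\lambda^{-1}]]$. We prove the following.
\begin{enumerate}
\item[(i)] $\CF$ is an invertible counital 2-cocycle, and it leaves the coproduct of $\mathfrak{su}(n+1)$ unchanged.
\item[(ii)] On $C^\infty(\CP^n)$ it induces the Berezin star product, in the form found in \cite{BBEW}.
\item[(iii)] On the tensor powers of $B$ the series sums to a rational function of $\lambda$. It is finite and invertible on all of them exactly when $\lambda$ is not an integer $\geq -n$.
\item[(iv)] At $\lambda=-L-n-1$, where $\CF$ is thus invertible, the twisted algebra maps equivariantly onto the matrix algebra of $\CP^n_L$. At $\lambda=L$ one recovers the pseudo-twist of \cite{KS}.
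\item[(v)] The quotient in (iv) is necessary. The matrix algebra itself is not a twist of a commutative algebra with the same action of the isometries, for any Hopf algebra.
\end{enumerate}

Several ingredients are known. The star product, its rational dependence on the parameter and its matrix algebras are studied in \cite{BBEW,BBEW2,SS}, and the operators $s^jD^j$ used below already occur in \cite{BBEW}. Our basic building block is, up to normalization, a rational $R$-matrix of the kind obtained by fusion in \cite{KRS}; see \cite{FKKS} for oscillator forms. Twisting two copies of a Hopf algebra by an $R$-matrix goes back to \cite{RSTS}. What is new, to our knowledge, is that these ingredients combine into a true twist for $\CP^n$, and that this twist is invertible at every finite level. We prove all the identities for the $R$-matrix that we need.

Section 2 recalls fuzzy $\CP^n$, and section 3 introduces the Hopf algebra. The twist is constructed in section 4, where (i)--(v) are established. Section 5 treats statistics and diffeomorphisms, and section 6 contains an Einstein-Hilbert action and open questions. Three technical derivations are given in the appendix.

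\section{Fuzzy complex projective spaces}

\subsection{Polynomials and the pseudo-twist}

Let $z^\alpha$, $\alpha=1,\dots,n+1$, be coordinates on $\FC^{n+1}$. We denote by $S_a$ and $\bS_a$ the homogeneous polynomials of degree $a$ in $z$ and in $\bz$, and put
\begin{equation}
B_a:=S_a\otimes\bS_a~,\qquad B:=\bigoplus_{a\geq0}B_a~.
\end{equation}
Setting $|z|^2=1$ turns elements of $B$ into functions on $\CP^n$. Pointwise multiplication is written $\mu$, and repeated Greek indices are summed. The isometries act through
\begin{equation}\label{iso}
\CL_{\alpha\beta}:=z^\alpha\partial_\beta-\bz^\beta\bpar_\alpha~.
\end{equation}

In a tensor product of two polynomials we call the variables of the second factor $w,\bw$. Two operators will occur throughout,
\begin{equation}
s:=z^\alpha\bw^\alpha~,\qquad D:=\frac{\partial}{\partial z^\alpha}\frac{\partial}{\partial\bw^\alpha}~.
\end{equation}
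In \cite{KS} the functions on $\CP^n_L$ are the elements of $B_L$, and their product is
\begin{equation}\label{KS}
f\star g=\mu\big(\CF^{-1}_{\rm KS}\,f\otimes g\big)~,\qquad \CF_{\rm KS}^{-1}:=\frac{D^L}{(L!)^2}~.
\end{equation}

\subsection{Toeplitz operators}

The algebra of $\CP^n_L$ is $\CA_L:=\End(S_L)$. It is built from the oscillators $\hat a^\dagger_\alpha=z^\alpha$ and $\hat a_\alpha=\partial_\alpha$.\footnote{The convention of \cite{KS} is obtained by exchanging $z$ and $\bz$.} We write
\begin{equation}
[\lambda]_k:=\lambda(\lambda-1)\cdots(\lambda-k+1)~,\qquad \lambda_L:=-L-n-1~.
\end{equation}
For $p\in B_a$, let $\aw{p}$ be the operator obtained from $z\mapsto\hat a^\dagger$, $\bz\mapsto\hat a$ with all annihilators on the left. Define
\begin{equation}
T(p):=\frac{(-1)^a}{[\lambda_L]_a}\,\aw{p}\ \in\ \CA_L~.
\end{equation}
This is the Toeplitz operator of the function which $p$ defines on $\CP^n$. The operator $\hat a_\alpha\hat a^\dagger_\alpha$ equals $L+a+n+1$ on $S_{L+a}$, so that
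\begin{equation}\label{radial}
T(|z|^2p)=T(p)~.
\end{equation}
Wick's theorem for this ordering reads $\aw{p}\ \aw{q}=\sum_j\frac{(-1)^j}{j!}\,\aw{\mu(D^j\,p\otimes q)}$. For $p\in B_a$ and $q\in B_b$ the $j$-th polynomial lies in $B_{a+b-j}$. Therefore
\begin{equation}\label{Wick}
T(p)T(q)=\sum_j\frac{[\lambda_L]_{a+b-j}}{j!\,[\lambda_L]_a[\lambda_L]_b}\ T\big(\mu(D^j\,p\otimes q)\big)~.
\end{equation}
The map $T$ intertwines $\CL_{\alpha\beta}$ with $[\hat a^\dagger_\alpha\hat a_\beta,\,\cdot\,]$. By \eqref{Wick} its image is a subalgebra. This subalgebra contains the $\hat a^\dagger_\alpha\hat a_\beta$, which act irreducibly on $S_L$, so $T$ is onto.

\section{Drinfeld twists and Hopf algebras}

\subsection{Twists}

A Drinfeld twist of a Hopf algebra $H$ is an invertible element $\CF$ of $H\otimes H$, suitably completed, whose inverse $G:=\CF^{-1}$ satisfies
\begin{align}
(\Delta\otimes\id)(G)\,(G\otimes1)&=(\id\otimes\Delta)(G)\,(1\otimes G)~,\label{cocycle}\\
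(\varepsilon\otimes\id)G&=1=(\id\otimes\varepsilon)G~.\label{counit}
\end{align}
On any $H$-module algebra, $p\star q:=\mu(G\,p\otimes q)$ is then associative and has the old unit. It is covariant for the coproduct $\Delta^\CF=\CF\Delta\CF^{-1}$. None of this requires $H$ to be cocommutative.

\subsection{A Yangian symmetry of the commutative algebra}

Let $\tilde H$ be the algebra generated by a central element $N$ and otherwise free generators $t^{(r)}_{\alpha\beta}$, $\bt^{(r)}_{\alpha\beta}$ with $r\geq1$. We collect them in series $t_{\alpha\beta}(u)=\delta_{\alpha\beta}+\sum_rt^{(r)}_{\alpha\beta}u^{-r}$, and likewise $\bt_{\alpha\beta}(u)$. Define
\begin{equation}\label{coproduct}
\begin{aligned}
\Delta N&=N_1+N_2~,\qquad N_1:=N\otimes1~,\quad N_2:=1\otimes N~,\\
\Delta t_{\alpha\beta}(u)&=t_{\alpha\gamma}(u-N_2)\otimes t_{\gamma\beta}(u)~,\\
\Delta\bt_{\alpha\beta}(u)&=\bt_{\gamma\beta}(u)\otimes\bt_{\alpha\gamma}(u-N_1)~,
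\end{aligned}
\end{equation}
with all expressions expanded in $u^{-1}$. The counit vanishes on the generators. Both iterations of $\Delta$ send $t(u)$ to the matrix product $t(u-N_2-N_3)\otimes t(u-N_3)\otimes t(u)$, and the case of $\bt$ is its mirror image. With $\deg N=1$ and $\deg t^{(r)}=\deg\bt^{(r)}=r$, we thus have a connected graded bialgebra.

Put $E_{\alpha\beta}:=z^\alpha\partial_\beta$ and $\bar E_{\alpha\beta}:=\bz^\alpha\bpar_\beta$. We let $\tilde H$ act on $B$ by
\begin{equation}\label{action}
N=z^\alpha\partial_\alpha~,\qquad t(u)=\frac{u-N+E}{u}~,\qquad \bt(u)=\frac{u-N+\bar E}{u}~.
\end{equation}
This action respects the pointwise product. Indeed, for $p\in B_a$ and $q\in B_b$, Euler's identity gives $(E_{\alpha\gamma}p)(E_{\gamma\beta}q)=a\,p\,E_{\alpha\beta}q$. Hence
\begin{equation}\label{modalg}
\frac{(u-a-b+E)_{\alpha\gamma}\,p}{u-b}\cdot\frac{(u-b+E)_{\gamma\beta}\,q}{u}=\frac{(u-a-b+E)_{\alpha\beta}\,(pq)}{u}~.
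\end{equation}
For $\bt$ one uses $(\bar E_{\gamma\beta}p)(\bar E_{\alpha\gamma}q)=b\,(\bar E_{\alpha\beta}p)\,q$ in the same way. Finally, $t(u)$ and $\bt(u)$ act on the constants as the identity matrix.

We call a space $X=B_{a_1}\otimes\dots\otimes B_{a_k}$ a \emph{component}. The case $k=0$ is the trivial module $\FC$. Let $\CB$ be the direct sum of all components, and define
\begin{equation}
H:=\text{the image of $\tilde H$ in }\End(\CB)~.
\end{equation}
The tensor product of two components is a component, and $H\otimes H$ acts faithfully on $\CB\otimes\CB$. The kernel of $\tilde H\to H$ is therefore a bi-ideal. So $H$ is a connected bialgebra, hence a Hopf algebra, and $B$ is an $H$-module algebra.

On each component, $t(u)$ and $\bt(u)$ are scalar multiples of products of shifted Lax matrices $u+E$ and $u+\bar E$. They therefore obey the relations of two commuting Yangians $Y(\mathfrak{gl}_{n+1})$ \cite{Molev}, although we will not use these relations. The generators with $r\geq2$ act as zero on $B$, but not on $B\otimes B$. For instance, $t^{(2)}_{\alpha\beta}$ sends $z^\gamma w^\delta$ to $\delta_{\beta\delta}(z^\alpha w^\gamma-z^\gamma w^\alpha)$ in the holomorphic part of $B_1\otimes B_1$. This does not commute with the flip, so $H$ is not cocommutative and the obstructions of \cite{BEWW,DW} do not apply.

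\section{Drinfeld twist on $\CP^n_L$}

\subsection{Definition of the twist element}

On $S_a\otimes\bS_b$, with variables $z$ and $\bw$, define
\begin{equation}\label{R}
R_{ab}(\lambda):=\sum_{j=0}^{\min(a,b)}c^{ab}_j(\lambda)\,s^jD^j~,\qquad
c_j^{ab}(\lambda):=\frac{[\lambda]_{a+b-j}}{j!\,[\lambda]_a[\lambda]_b}~.
\end{equation}
It is rational in $\lambda$ and equals $1$ at $\lambda=\infty$. In appendix A we show that it is diagonalizable with eigenvalues
\begin{equation}\label{spectrum}
\rho_k(\lambda)=\frac{[\lambda]_{a+b-k}\,[\lambda+n]_k}{[\lambda]_a[\lambda]_b}~,\qquad k=0,\dots,\min(a,b)~,
\end{equation}
and that its inverse is
\begin{equation}\label{inverse}
R_{ab}(\lambda)^{-1}=\frac{[\lambda]_a[\lambda]_b}{[\lambda]_{a+b}}\sum_{j=0}^{\min(a,b)}\frac{(-1)^j}{j!\,[\lambda+n]_j}\,s^jD^j~.
\end{equation}

We now extend $R$ to arbitrary components. Consider $B_{a_1}\otimes\dots\otimes B_{a_m}$. For $i<j$, let $R^{(ij)}$ be the operator
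\begin{equation}
R_{a_ia_j}(\lambda-a_{i+1}-\dots-a_{j-1})~,
\end{equation}
acting on the holomorphic variables of factor $i$ and the antiholomorphic variables of factor $j$. The operators $R^{(ij)}$ and $R^{(i'j')}$ commute unless $i=i'$ or $j=j'$. We call a product of such operators \emph{ordered} if, among any two with $i=i'$ or $j=j'$, the one with the larger separation stands to the left. An ordered product depends only on the set of pairs that occur.

If $X$ consists of the first $k$ factors and $Y$ of the remaining ones, we set
\begin{equation}\label{G}
G_{X,Y}(\lambda):=\prod_{i\leq k<j}R^{(ij)}\qquad\text{(ordered)}~.
\end{equation}
These operators assemble into one operator $G(\lambda)$ on $\CB\otimes\CB$. In appendix C we prove that each coefficient of its expansion in $\lambda^{-1}$ is given by a single element of $H\otimes H$. That is,
\begin{equation}\label{member}
G(\lambda)\ \in\ 1\otimes1+\lambda^{-1}(H\otimes H)[[\lambda^{-1}]]~.
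\end{equation}
In particular $G$ has a two-sided inverse, and our twist element is $\CF(\lambda):=G(\lambda)^{-1}$.

\subsection{Consistency of the twist}

The algebra $H^{\otimes3}$ acts faithfully on $\CB^{\otimes3}$. It therefore suffices to check \eqref{cocycle} on a product $X\otimes Y\otimes Z$ of components, where it reads
\begin{equation}\label{cocycleXYZ}
G_{X\otimes Y,Z}\,(G_{X,Y}\otimes1)=G_{X,Y\otimes Z}\,(1\otimes G_{Y,Z})~.
\end{equation}
Each side contains $R^{(ij)}$ exactly once for every pair of factors from two different blocks $X,Y,Z$.

On the left, a term of $G_{X\otimes Y,Z}$ and a term of $G_{X,Y}$ can only share the index $i$, and the former then has the larger separation. On the right, a term of $G_{X,Y\otimes Z}$ and a term of $G_{Y,Z}$ can only share the index $j$, and again the former has the larger separation. Both sides are thus the same ordered product. For single factors of degrees $a,b,c$ this is the identity
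\begin{equation}
R_{ac}(\lambda-b)\,R_{bc}(\lambda)\,R_{ab}(\lambda)=R_{ac}(\lambda-b)\,R_{ab}(\lambda)\,R_{bc}(\lambda)~.
\end{equation}

The counit corresponds to the component $\FC$. If $X=\FC$ or $Y=\FC$, the product \eqref{G} is empty, which proves \eqref{counit}.

\subsection{Twist of the isometries}

The generators \eqref{iso} are the primitive elements $t^{(1)}_{\alpha\beta}-\bt^{(1)}_{\beta\alpha}$ of $H$. Since $s$ and $D$ are invariant contractions, every $R^{(ij)}$ commutes with the total action of $\CL_{\alpha\beta}$. By faithfulness,
\begin{equation}
\Delta^\CF(\CL_{\alpha\beta})=\CL_{\alpha\beta}\otimes1+1\otimes\CL_{\alpha\beta}~.
\end{equation}
This completes the proof of (i).

\subsection{The star product on smooth functions}

The formulas \eqref{action} define differential operators on the $\mathsf{U}(1)$-invariant smooth functions on $\FC^{n+1}\setminus\{0\}$. The map $z\mapsto(z^\alpha\bz^\beta)$ embeds the orbit space into the Hermitian matrices. Every finite jet of such a function is therefore the jet of an element of $B$, and identities between differential or bidifferential operators extend from $B$ to all these functions. In particular $H$ acts on them compatibly with the product. The functions with $N=0$ form the module algebra $C^\infty(\CP^n)$.

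To find the action of $G$, we write
\begin{equation}
c_j^{ab}=\frac{c_0^{ab}}{j!\,(\lambda-a-b+1)\cdots(\lambda-a-b+j)}~.
\end{equation}
The coefficients of the expansion of $c_0^{ab}$ in $\lambda^{-1}$ are polynomials in $a$ and $b$, because $\log([\lambda]_k/\lambda^k)=-\sum_r\frac{1}{r\lambda^r}\sum_{i<k}i^r$. Order by order, $G$ thus acts as the bidifferential operator $\sum_jc_j^{N_1N_2}s^jD^j$. At $N_1=N_2=0$ we obtain
\begin{equation}\label{Berezin}
f\star g=\sum_{j\geq0}\frac{|z|^{2j}\ \partial_{\alpha_1}\cdots\partial_{\alpha_j}f\ \bpar_{\alpha_1}\cdots\bpar_{\alpha_j}g}{j!\,(\lambda+1)\cdots(\lambda+j)}~.
\end{equation}
This is the star product of \cite{BBEW} with deformation parameter $\lambda^{-1}$, which proves (ii).

\subsection{The twist at finite level}

All zeros and poles of \eqref{spectrum} are integers $\geq-n$. Each such integer is a zero or a pole for suitable $a,b,k$: take $a=b=k=n$ for the negative ones, and $k=0$ with large $a=b$ for the others. The shifts in \eqref{G} only lower $\lambda$ by non-negative integers. Hence $G(\lambda)$ is finite and invertible on all components exactly when $\lambda$ is not an integer $\geq-n$. This is (iii).

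For such a number $\lambda$, the twist still belongs to $H\otimes H$ in the following sense. Let $W$ be a finite sum of components. On $W\otimes W$, all Taylor coefficients of the rational function $G$ at infinity lie in the image of $H\otimes H$, which is a finite-dimensional algebra. So do its values and their inverses. Thus $G(\lambda)$ is an invertible element of the inverse limit of these images. It satisfies \eqref{cocycle} and \eqref{counit}, because these are identities between rational functions.

We obtain an associative algebra $B^\star_\lambda$ with no formal parameter. Its product is
\begin{equation}\label{starB}
p\star q=\sum_jc_j^{ab}(\lambda)\,|z|^{2j}\,\mu(D^j\,p\otimes q)~,\qquad p\in B_a~,\ q\in B_b~.
\end{equation}

Now take $\lambda=\lambda_L=-L-n-1$. This is an admissible value for every $L\geq0$. In fact all eigenvalues \eqref{spectrum} are positive there, since numerator and denominator each consist of $a+b$ negative factors. Comparing \eqref{starB} with \eqref{radial} and \eqref{Wick}, we find
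\begin{equation}
T(p\star q)=T(p)\,T(q)~.
\end{equation}
Thus \emph{$T$ is an $\SU(n+1)$-equivariant homomorphism from the twisted algebra $B^\star_{\lambda_L}$ onto the algebra $\CA_L$ of $\CP^n_L$.}

Take instead $\lambda=a=b=L$. Then $[L]_{2L-j}=0$ for $j<L$, and a single term of \eqref{R} survives:
\begin{equation}
R_{LL}(L)=\frac{s^LD^L}{(L!)^2}=s^L\,\CF^{-1}_{\rm KS}~.
\end{equation}
The factor $s^L$ becomes $|z|^{2L}=1$ after multiplication, so we recover \eqref{KS}. This proves (iv).

The defects of the pseudo-twist are now explained. Matrices of the same size arise at the two values $\lambda=L$ and $\lambda=-L-n-1$. At the first value, all eigenvalues of $R_{LL}$ except $\rho_L$ vanish. At the second, none does. For example, on the sphere with $L=1$, the eigenvalues of $R_{11}$ are $(\lambda-1)/\lambda$ and $(\lambda+1)/\lambda$. They equal $0$ and $2$ at $\lambda=1$, and $\frac43$ and $\frac23$ at $\lambda=-3$.

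\subsection{Necessity of the quotient}

One may ask for a twist of a commutative algebra which has the size of $\CA_L$ from the start. Let $L\geq1$, and let $A$ be the vector space $\CA_L$ with some commutative, associative and unital product $\mu$. Assume that the given action of $\SU(n+1)$ is by automorphisms of $A$, and that $A$ is a module algebra of a Hopf algebra $K$ with antipode $S$. We claim that \emph{the matrix product is not of the form $\mu\circ G$ for any $G\in K\otimes K$.} The middle step of the proof is a special case of Skryabin's results on Hopf-simple algebras \cite{Skryabin}, and we include a direct argument.

Suppose that such a $G$ exists. A $K$-stable ideal of $A$ is then an ideal for the matrix product, so it is $0$ or $A$. The connected group $\SU(n+1)$ fixes each of the finitely many idempotents of $A$. By Schur's lemma the only invariants are the multiples of the unit. Hence $A$ is local, with maximal ideal $\mathfrak m$.

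The dual $A^*$ is a right $A$-module by $(va)(b)=v(ab)$, and this is compatible with the action $h\triangleright v=v\circ S(h)$. The right $A$-linear maps $\phi:A^*\to A$ form a $K$-module under $h\triangleright\phi=h_{(1)}\circ\phi\circ S(h_{(2)})$. We have $h\triangleright\phi(v)=(h_{(1)}\triangleright\phi)(h_{(2)}\triangleright v)$, so the sum of the images of all such $\phi$ is a $K$-stable ideal. It is not zero, because $A^*$ has a simple quotient, and this quotient embeds into $A$. The sum is therefore $A$.

Since $A$ is local, one of the maps $\phi$ is onto, and so $A\cong A^*$. The annihilator of $\mathfrak m$ in $A$ is then one-dimensional. Being $\SU(n+1)$-stable, it consists of invariants and contains the unit. This forces $\mathfrak m=0$ and $\dim A=1$, a contradiction. Statement (v) follows.

\section{Twisted statistics and diffeomorphisms}

\subsection{Statistics}

Fix $\lambda=\lambda_L$. Let $G^{(k)}$ be the ordered product of all $R^{(ij)}$ on $B^{\otimes k}$. It is invertible, and by \eqref{cocycleXYZ} it is the iterated twist for any bracketing. For a permutation $\sigma$ of the factors, put
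\begin{equation}
\sigma^\CF:=(G^{(k)})^{-1}\,\sigma\,G^{(k)}~.
\end{equation}
This is a representation of the symmetric group. It commutes with the isometries and leaves the $k$-fold star product $\mu\circ G^{(k)}$ unchanged. For $k=2$ the twisted flip squares to one, so $\frac12(1\pm\sigma^\CF)$ are complementary projectors onto twisted bosons and fermions. This is the splitting which was unavailable in section 4.4 of \cite{KS}. It takes place in $B\otimes B$, before passing to the quotient.

\subsection{Diffeomorphisms}

Every polynomial vector field on $\CP^n$ lifts to a derivation $\xi=\xi^{\alpha\beta}\CL_{\alpha\beta}$ of $B$, with $\xi^{\alpha\beta}\in B$. Because $\CF$ is invertible on all of $B\otimes B$, the formula
\begin{equation}
\Delta^\CF(\xi)=\CF\,(\xi\otimes1+1\otimes\xi)\,\CF^{-1}
\end{equation}
defines a representation of the whole Lie algebra of these derivations, and $\Delta^\CF(1)=1\otimes1$. We have $\xi(p\star q)=\mu\big(G\,\Delta^\CF(\xi)\,p\otimes q\big)$. On $B^{\otimes k}$, conjugation by $G^{(k)}$ gives the iterated action, which commutes with every $\sigma^\CF$. No truncation of the vector fields is needed.

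The operator $\xi$ need not preserve the kernel of $T$. Its star version $p\mapsto\xi^{\alpha\beta}\star\CL_{\alpha\beta}p$ does, since the kernel is an invariant ideal. We use this to act on $\CA_L$ itself. Let $\CL_c$ be a basis of the isometries, acting on $\CA_L$ as $\ad\hat J_c$. For any smooth vector field $\xi=\sum_c\xi^c\CL_c$, with a choice of smooth coefficients, put
\begin{equation}
\mathcal D_\xi\hat f:=\sum_cT(\xi^c)\,[\hat J_c,\hat f]~,
\end{equation}
where $T$ now denotes the Toeplitz operator of a smooth function. Applying $\mathcal D_\xi$ to a product gives the finite twisted Leibniz rule
\begin{equation}\label{Leibniz}
\Delta\mathcal D_\xi=\mathcal D_\xi\otimes1+1\otimes\mathcal D_\xi+\sum_c\ad\,T(\xi^c)\otimes\ad\hat J_c~.
\end{equation}
Let $K_L$ be the free algebra on symbols for the inner derivations and for the $\mathcal D_\xi$, of degrees one and two. Declare the former primitive and give the latter the coproduct \eqref{Leibniz}. This is a connected graded bialgebra, hence a Hopf algebra, and $\CA_L$ is a $K_L$-module algebra.

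For the commutative limit we use the following facts \cite{BMS,Schl}. One has $\|T(f)\|\leq\sup|f|$, and the normalized trace of $T(f)$ is the Fubini-Study average of $f$. In operator norm there is a complete asymptotic expansion $T(f)T(g)\sim\sum_jL^{-j}T(C_j(f,g))$, with smooth $C_j(f,g)$ and $C_0(f,g)=fg$.

Moreover, $[\hat J_c,T(f)]=T(\CL_cf)$ and $\|\hat J_c\|=O(L)$. Sequences of operators with a complete expansion $\sum_jL^{-j}T(f_j)$ are therefore closed under products and under every $\mathcal D_\xi$. On the leading symbols $f_0$, these operations become the pointwise product and the vector field $\xi$.

\section{Towards fuzzy general relativity}

\subsection{An Einstein-Hilbert action on $\CP^n_L$}

The action of \cite{KS} is written for $n=1$. The operators above allow for an action for all $n$ whose commutative limit can be controlled. Like \cite{AHH}, we express curvature through embedding coordinates and the tangential projector.

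The fields are scalars $Y^i\in\CA_L$, a Laplacian $\Lambda\in\End(\CA_L)$ and a density $v\in\CA_L^*$. The last two transform as $h\triangleright\Lambda=h_{(1)}\Lambda S(h_{(2)})$ and $h\triangleright v=v\circ S(h)$. We define
\begin{equation}\label{EH}
\begin{aligned}
P^{ij}&:=\tfrac12\big(\Lambda(Y^iY^j)-Y^i\,\Lambda(Y^j)-\Lambda(Y^i)\,Y^j\big)~,\\
I_L&:=v\Big(\sum_i\Lambda(Y^i)\Lambda(Y^i)+\tfrac12\sum_{i,j}P^{ij}\Lambda(P^{ij})\Big)~.
\end{aligned}
\end{equation}
The product and the evaluation maps $\End(\CA_L)\otimes\CA_L\to\CA_L$ and $\CA_L^*\otimes\CA_L\to\FC$ are $K_L$-equivariant. Each monomial of $I_L$ is thus an invariant multilinear functional of the fields, taken in the order in which they are written. This is the usual meaning of twisted invariance \cite{Aschieri,KS}.

Let $g$ be any Riemannian metric on $\CP^n$, and let $y$ be an isometric embedding into a Euclidean space \cite{Nash}. Write the Laplacian as $\Delta_g=\sum_m\xi_m\eta_m+\zeta$ with finitely many vector fields. Let $\varrho$ be the density of $\mathrm{vol}_g$ relative to the normalized Fubini-Study measure. We take
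\begin{equation}
Y^i=T(y^i)~,\qquad\Lambda=\sum_m\mathcal D_{\xi_m}\mathcal D_{\eta_m}+\mathcal D_\zeta~,\qquad v=\frac{\mathrm{tr}\,(T(\varrho)\,\cdot\,)}{\dim S_L}~.
\end{equation}
By section 5.2, $I_L$ equals the commutative version of \eqref{EH} up to $O(L^{-1})$.

In that version, $P^{ij}=g(dy^i,dy^j)$ is the tangential projector, and $\Delta_gy$ is the trace of the second fundamental form $\mathrm{II}$. One has $\sum|dP^{ij}|^2=2|\mathrm{II}|^2$. An integration by parts and the Gauss equation $\mathrm{Scal}_g=|\mathrm{tr}\,\mathrm{II}|^2-|\mathrm{II}|^2$ then give
\begin{equation}
I_L=\int_{\CP^n}\mathrm{Scal}_g\ \mathrm{vol}_g+O(L^{-1})~.
\end{equation}

\subsection{Open questions}

The action \eqref{EH} is only a first step. The relations between $Y$, $\Lambda$ and $v$ were imposed on the configurations, and we make no claim about critical points. Its invariance uses only that $\CA_L$ is a module algebra.

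As a power series, $\CF$ twists the whole Hopf algebra $H$, including the antipode. At the number $\lambda_L$ we have defined it on the tensor powers of $B$, and we do not claim that it extends to their duals. Nor have we constructed an action of $H$ on differential forms. It would also be interesting to find the finite-level twists for Grassmannians and other flag manifolds.

\appendix
\section*{Appendix}

\section{Spectrum of the twist}

Let $\mathcal H_{p,q}$ be the kernel of $D$ in $S_p\otimes\bS_q$. The standard decomposition into harmonic polynomials reads
\begin{equation}
S_a\otimes\bS_b=\bigoplus_{k=0}^{\min(a,b)}s^k\,\mathcal H_{a-k,b-k}~.
\end{equation}
For $h\in\mathcal H_{p,q}$ one has $D(s^kh)=k(k+p+q+n)\,s^{k-1}h$. Hence $s^jD^j$ acts on the $k$-th summand as $[k]_j[m]_j$, where $m:=a+b-k+n$. Using $[\lambda]_{a+b-j}=[\lambda]_{a+b-k}\,[\lambda+n-m]_{k-j}$, we find
\begin{equation}
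\rho_k=\frac{[\lambda]_{a+b-k}}{[\lambda]_a[\lambda]_b}\sum_j\binom kj[m]_j\,[\lambda+n-m]_{k-j}~.
\end{equation}
By the Chu-Vandermonde identity the sum is $[\lambda+n]_k$, which proves \eqref{spectrum}.

A second form of the same identity is
\begin{equation}
\sum_j(-1)^j\binom kj\frac{[m]_j}{[\lambda+n]_j}=\frac{[\lambda+n-m]_k}{[\lambda+n]_k}~.
\end{equation}
Together with $[\lambda]_{a+b}=[\lambda]_{a+b-k}[\lambda+n-m]_k$, it shows that \eqref{inverse} has the eigenvalues $\rho_k^{-1}$.

\section{Fusion}

Consider $S_a\otimes\bS_b\otimes\bS_c$ with variables $z,\bw,\bw'$, and let $\mu$ set $\bw'=\bw$. We prove
\begin{equation}\label{fusion}
\mu\circ R_{ac}(\lambda-b)\,R_{ab}(\lambda)=R_{a,b+c}(\lambda)\circ\mu~.
\end{equation}
Let first $c=1$, and write $s',D'$ for the operators $s,D$ formed with $\bw'$. Then
\begin{equation}\label{Ra1}
R_{a1}(\lambda)=\frac{\lambda-a+s'D'}{\lambda}~.
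\end{equation}
Commuting $D'$ past $s^j$ produces $j\,s^{j-1}\,\bw^\alpha\partial/\partial\bw'^\alpha$. On polynomials linear in $\bw'$, the last operator drops out under $\mu$. Therefore
\begin{equation}
\mu\,s'D's^jD^j=s^{j+1}\mu\,D'D^j+j\,s^j\mu\,D^j~,
\end{equation}
and the left-hand side of \eqref{fusion} is
\begin{equation}
\sum_j\frac{c_j^{ab}}{\lambda-b}\Big((\lambda-a-b+j)\,s^j\mu\,D^j+s^{j+1}\mu\,D'D^j\Big)~.
\end{equation}
The definition \eqref{R} gives
\begin{equation}
\frac{\lambda-a-b+j}{\lambda-b}\,c_j^{ab}=c_j^{a,b+1}~,\qquad\frac{c_j^{ab}}{\lambda-b}=(j+1)\,c_{j+1}^{a,b+1}~.
\end{equation}
The sum is thus $\sum_jc_j^{a,b+1}s^j\mu\,(D^j+jD'D^{j-1})$. As $D'^2=0$ on this space, we have $\mu\,(D^j+jD'D^{j-1})=\mu\,(D+D')^j=D^j\mu$. This proves \eqref{fusion} for $c=1$.

For $c>1$, precompose with the surjection $\bS_{c-1}\otimes\bS_1\to\bS_c$. By the case just proved, $R_{ac}(\lambda-b)$ lifts to $R_{a1}(\lambda-b-c+1)R_{a,c-1}(\lambda-b)$. The claim follows by induction on $c$ and one more use of the case $c=1$. The case $c=0$ is trivial.

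Formula \eqref{R} is symmetric under $(z,a)\leftrightarrow(\bw,b)$. The mirror image of \eqref{fusion}, with two holomorphic factors, therefore holds as well.

\section{The twist as an element of $H\otimes H$}

Let $H_m\subset H$ be the image of the elements of $\tilde H$ of degree at most $m$. It is finite-dimensional. Let $G_m$ be the coefficient of $\lambda^{-m}$ in $G$. We show that $G_m\in H_m\otimes H_m$, which gives \eqref{member}.

On $\bS_1$ the operators $\bar E_{\alpha\beta}$ are the matrix units. So \eqref{Ra1} says that $R_{a1}(\lambda)=t_{\alpha\beta}(\lambda)\otimes\bar E_{\alpha\beta}$. The shifts and the ordering in \eqref{G} are those of the iterated coproduct \eqref{coproduct}. For every component $X$ we thus have
\begin{equation}
G_{X,B_1}=t_{\alpha\beta}(\lambda)\otimes\bar E_{\alpha\beta}~,\qquad G_{B_1,X}=E_{\alpha\beta}\otimes\bt_{\alpha\beta}(\lambda)~.
\end{equation}
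For $Y=B_1^{\otimes l}$, we group the terms of \eqref{G} by their second index and obtain
\begin{equation}
G_{X,Y}=t_{\alpha_l\beta_l}(\lambda-l+1)\cdots t_{\alpha_1\beta_1}(\lambda)\otimes\bar E_{\alpha_1\beta_1}\otimes\dots\otimes\bar E_{\alpha_l\beta_l}~.
\end{equation}
The right-hand side does not depend on $X$, and its coefficient of $\lambda^{-m}$ lies in $H_m\otimes\End(Y)$.

Let now $Y$ be any component. Factors $B_0$ can be omitted, since they contribute neither an operator nor a shift. There is then a surjection $\pi:B_1^{\otimes l}\to Y$ which multiplies groups of adjacent factors. Group the terms of \eqref{G} by their first index and apply \eqref{fusion} to each group. This gives
\begin{equation}
G_{X,Y}\,(1\otimes\pi)=(1\otimes\pi)\,G_{X,B_1^{\otimes l}}~.
\end{equation}
Composing with a linear section of $\pi$, we see that the restriction of $G_m$ to $\CB\otimes Y$ lies in $H_m\otimes\End(Y)$. By the mirror argument, its restriction to $X\otimes\CB$ lies in $\End(X)\otimes H_m$ for every component $X$.

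Choose a basis $h_i$ of $H_m$. The first statement means that $G_m=\sum_ih_i\otimes\phi_i$ for certain operators $\phi_i$ on $\CB$. Since $H$ acts faithfully, there are finite linear combinations $\psi_i$ of matrix elements on components with $\psi_i(h_j)=\delta_{ij}$. Then $\phi_i=(\psi_i\otimes\id)G_m$, and this lies in $H_m$ by the second statement.

\begin{thebibliography}{99}
\bibitem{Madore} J.~Madore, \emph{The fuzzy sphere}, Class. Quant. Grav. {\bf 9} (1992) 69.
\bibitem{BDLMO} A.~P.~Balachandran, B.~P.~Dolan, J.~Lee, X.~Martin and D.~O'Connor, \emph{Fuzzy complex projective spaces and their star-products}, J. Geom. Phys. {\bf 43} (2002) 184.
\bibitem{CKNT} M.~Chaichian, P.~P.~Kulish, K.~Nishijima and A.~Tureanu, \emph{On a Lorentz-invariant interpretation of noncommutative space-time and its implications on noncommutative QFT}, Phys. Lett. B {\bf 604} (2004) 98.
\bibitem{Aschieri} P.~Aschieri, C.~Blohmann, M.~Dimitrijevi\'c, F.~Meyer, P.~Schupp and J.~Wess, \emph{A gravity theory on noncommutative spaces}, Class. Quant. Grav. {\bf 22} (2005) 3511.
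\bibitem{KS} S.~K\"urk\c{c}\"uo\u{g}lu and C.~S\"amann, \emph{Drinfeld twist and general relativity with fuzzy spaces}, hep-th/0606197.
\bibitem{BEWW} P.~Bieliavsky, C.~Esposito, S.~Waldmann and T.~Weber, \emph{Obstructions for twist star products}, arXiv:1607.06926.
\bibitem{DW} F.~D'Andrea and T.~Weber, \emph{Twist star products and Morita equivalence}, arXiv:1708.01288.
\bibitem{BM} E.~J.~Beggs and S.~Majid, \emph{Quantization by cochain twists and nonassociative differentials}, math/0506450.
\bibitem{AL} A.~Alekseev and A.~Lachowska, \emph{Invariant $*$-products on coadjoint orbits and the Shapovalov pairing}, Comment. Math. Helv. {\bf 80} (2005) 795.
\bibitem{BBEW} M.~Bordemann, M.~Brischle, C.~Emmrich and S.~Waldmann, \emph{Phase space reduction for star-products: an explicit construction for $\CP^n$}, q-alg/9503004.
\bibitem{BBEW2} M.~Bordemann, M.~Brischle, C.~Emmrich and S.~Waldmann, \emph{Subalgebras with converging star products in deformation quantization: an algebraic construction for $\CP^n$}, q-alg/9512019.
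\bibitem{SS} P.~Schmitt and M.~Sch\"otz, \emph{Symmetry reduction of states II: a non-commutative Positivstellensatz for $\CP^n$}, arXiv:2110.03437.
\bibitem{KRS} P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin, \emph{Yang-Baxter equation and representation theory: I}, Lett. Math. Phys. {\bf 5} (1981) 393.
\bibitem{FKKS} R.~Frassek, N.~Kanning, Y.~Ko and M.~Staudacher, \emph{Bethe ansatz for Yangian invariants: towards super Yang-Mills scattering amplitudes}, arXiv:1312.1693.
\bibitem{RSTS} N.~Yu.~Reshetikhin and M.~A.~Semenov-Tian-Shansky, \emph{Quantum $R$-matrices and factorization problems}, J. Geom. Phys. {\bf 5} (1988) 533.
\bibitem{Molev} A.~Molev, \emph{Yangians and classical Lie algebras}, AMS, Providence (2007).
\bibitem{Skryabin} S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. {\bf 359} (2007) 2597.
\bibitem{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Commun. Math. Phys. {\bf 165} (1994) 281.
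\bibitem{Schl} M.~Schlichenmaier, \emph{Deformation quantization of compact K\"ahler manifolds by Berezin-Toeplitz quantization}, in Conf\'erence Mosh\'e Flato 1999, Vol.~II, Kluwer (2000).
\bibitem{AHH} J.~Arnlind, J.~Hoppe and G.~Huisken, \emph{Multi-linear formulation of differential geometry and matrix regularizations}, J. Diff. Geom. {\bf 91} (2012) 1.
\bibitem{Nash} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. Math. {\bf 63} (1956) 20.
\end{thebibliography}

\end{document}
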